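\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\swapnumbers

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Ld}{\mathbb{L}_2}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Fd}{{\mathbb{F}_2}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\mud}{{\mu_2}}
\newcommand{\lc}{\llbracket}
\newcommand{\rc}{\rrbracket}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

\numberwithin{equation}{theorem}

\begin{document}

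\title{Chern numbers of involutions via a degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Haution expresses the cobordism class modulo two of a smooth projective variety with an involution in terms of the normal bundle to the fixed locus. We give a short proof, by degenerating the variety, inside a smooth total space, to the projective completion of that bundle plus twice a smooth divisor. The same degeneration yields his lower bounds for the dimension of the fixed locus, including those involving Chern numbers modulo four. All computations take place in ordinary Chow rings, and apply to $\mu_2$-actions over any field.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. The Chern numbers of a smooth projective $k$-scheme $V$ are recorded by its class $\lc V\rc$ in the cobordism ring $\Laz$, and their parities by its class in a quotient $\Ld$ of $\Laz/2$. Let $X$ be a smooth projective $k$-scheme on which $\mud$ acts. Such an action amounts to an involution when $2$ is invertible in $k$, and to an idempotent derivation otherwise. Write $F$ for the fixed locus, $N$ for its normal bundle, and $P=\Pp(N\oplus 1)$. The purpose of this note is to simplify the proofs of the main results of Haution's paper \cite{inv}. The first of them has its topological origin in \cite[\S24]{CF}.

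\begin{theorem}[cf.\ \rref{th:parity}]
\label{intro:parity}
The relations $\lc X\rc=\lc P\rc$ and $\lc \Pp(N)\rc=0$ hold in $\Ld$.
\end{theorem}

The full theorem \cite[(5.3.1)]{inv} takes place in the finer quotient $\Laz/2$. Its statement involves the cobordism first Chern class $\zeta$ of $\Oc_P(-1)$, the pushforward $\lc-\rc_P$ to the point, and the formal multiplication $[2](x)$. All three are given by explicit formulas in \S\ref{sect:notation}.

\begin{theorem}[cf.\ \rref{th:mod2}]
\label{intro:mod2}
For $m\geq 0$, the element $\lc 2\zeta^{m+1}/[2](\zeta)\rc_P$ lies in $\Laz$. Its image in $\Laz/2$ is $\lc X\rc$ if $m=0$, and zero otherwise.
\end{theorem}

Haution deduced the following statements, where $\chi$ is the Euler number. Their modulo two parts are modelled on theorems of Conner--Floyd \cite[(27.4)]{CF} and Boardman \cite{Boardman}.

\begin{theorem}[cf.\ \rref{th:Euler}, \rref{cor:Euler} and \rref{cor:indec}]
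\label{intro:bounds}
Suppose that $X$ has pure dimension $n$.
\begin{enumerate}[(i)]
\item If $\chi(X)$ is odd, then $n\leq 2\dim F$.
\item If $n$ is odd, then $\chi(X)\equiv\chi(F) \pmod 4$. If moreover $4\nmid\chi(X)$, then $n\leq 2\dim F+1$.
\item If $\lc X\rc$ is indecomposable in $\Laz/2$, then $n\leq 2\dim F+1$.
\end{enumerate}
\end{theorem}

We derive all three theorems from one construction. Let $\mud$ act on \emph{both} factors of $X\times\Pp^1$, blow up the fixed locus, and pass to the quotient. The result is a smooth projective scheme $W$, containing $X$, $P$ and a third smooth divisor $Z$, with a linear equivalence
\[
X\sim P+2Z.
\]
A single class in $K_0(W)$ restricts to the tangent bundles of both $X$ and $P$, and Theorem~\ref{intro:parity} follows at once. Keeping track of the contribution of $Z$ gives Theorem~\ref{intro:mod2}. It also gives a congruence modulo four, stated in \rref{prop:mod4}, from which Theorem~\ref{intro:bounds} is obtained by two substitutions.

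The proofs in \cite{inv} are carried out in oriented cohomology theories. They combine the Levine--Morel formula for the deformation to the normal cone \cite[\S2.5]{LM} with Vishik's formula for the class of a double cover \cite[\S5.4]{Vishik}, which has to be extended to characteristic two. The applications then use a version of Quillen's formula for projective bundles, and two auxiliary cohomology theories. None of these tools is needed here. Haution has since found other proofs of the dimension bounds, as part of more general results which we do not attempt to recover. Those of \cite{ciequ,diag} rest on the structure of equivariant cobordism rings and, for the group $\mud$, exclude characteristic two. That of \cite{modp} allows any field, but relies on the concentration theorem for equivariant Chow groups and, for $\mud$, sees only the parity of Chern numbers. Our argument uses no equivariant cohomology. Apart from standard facts on Chow rings, fixed loci and quotients, its one input is the description \rref{th:Lazard} of the ring $\Laz$. This description also underlies \cite{inv}, and is not required for Theorem~\ref{intro:parity}.

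Several ingredients are borrowed. Blowing up the fixed locus of an involution to obtain a smooth quotient is a device used by Rost \cite{Rost}, Vishik \cite{Vishik} and Haution \cite{df,inv}; our $Z$ is the quotient considered in \cite{inv}, and the local computation in \rref{prop:W} is a shortened form of \cite[(4.7), (4.8)]{inv}. The change made here is to take the quotient of the whole deformation space, instead of one component of its special fibre. Comparing the fibres of a family with smooth total space is the principle behind the double point relations of Levine--Pandharipande \cite{LP}. When $X$ is a complex elliptic curve with the involution $-1$, the divisor $P+2Z$ is Kodaira's fibre of type $\mathrm{I}_0^*$. Finally, the choice of polynomial in \S\ref{sect:additive} goes back to Kosniowski--Stong \cite{KS}, and reappears in \cite{inv,modp}.

\section{Cobordism classes}
\numberwithin{theorem}{subsection}

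\subsection{Notation}
\label{sect:notation}

\begin{para}
\label{p:conventions}
Schemes need not be connected, and $\dim\varnothing=-\infty$. Let $V$ be a smooth projective $k$-scheme. We write $T_V$ for its tangent bundle, and $\deg\colon\CH(V)\to\Zz$ for the degree of the zero-dimensional component of a cycle class. Pullbacks are often left implicit. If $D\subset V$ is a smooth effective Cartier divisor, then $T_V|_D=T_D+\Oc(D)|_D$ in $K_0(D)$, and $\deg(u\cdot[D])=\deg(u|_D)$ for $u\in\CH(V)$.

Projective bundles parametrise lines. For a vector bundle $G$ of rank $r+1$ over $V$ we have $T_{\Pp(G)}=T_V+G(1)-1$ in $K_0(\Pp(G))$, and the pushforward of $c_1(\Oc(1))^i$ to $V$ is $c_{i-r}(-G)$; in particular it is $0$ for $i<r$ and $1$ for $i=r$ \cite[\S3.1, \S3.2, B.5.8]{Fulton}.
\end{para}

\begin{para}
\label{p:classes}
Let $\Zz[\bb]=\Zz[b_1,b_2,\ldots]$, where $b_i$ has weight $i$, and set
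\[
\pi(x)=1+b_1x+b_2x^2+\cdots,\qquad \exp(x)=x\pi(x).
\]
Let $\Pi\colon K_0(V)\to\CH(V)[\bb]^\times$ be the multiplicative characteristic class whose value on a line bundle $M$ is $\pi(c_1(M))$. Extending $\deg$ by $\Zz[\bb]$-linearity, we define elements of $\Zz[\bb]$ by
\[
\lc u\rc_V=\deg\big(u\,\Pi(-T_V)\big)\ \text{ for $u\in\CH(V)[\bb]$},\qquad \lc V\rc=\lc 1\rc_V.
\]
The classes $\lc V\rc$ span a graded subring $\Laz\subset\Zz[\bb]$, whose image in $\Fd[\bb]$ is $\Ld$. For a smooth divisor $D\subset V$, it follows from \rref{p:conventions} that
\begin{equation}
\label{eq:divisor}
\lc u\exp(c_1(\Oc(D)))\rc_V=\lc u|_D\rc_D.
\end{equation}
Accordingly $\exp(c_1(M))$ is called the cobordism first Chern class of $M$. The formal multiplication by $a\in\Zz$ is the series $[a](x)=\exp(a\exp^{-1}(x))$, where $\exp^{-1}$ is the inverse for composition. These definitions agree with those of \cite[\S3]{inv}. Quotients of power series are always computed before a Chern class is substituted for the variable.
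\end{para}

\subsection{The Lazard ring}

We quote the theorems of Merkurjev \cite[Theorem~8.2]{Mer} and Lazard (see \cite[II, \S7]{Adams}) in the following form.

\begin{theorem}
\label{th:Lazard}
\leavevmode
\begin{enumerate}[(i)]
\item The ring $\Laz$ is generated by the coefficients of the formal group law $\exp(\exp^{-1}(x)+\exp^{-1}(y))$. In particular the subring $\Laz\subset\Zz[\bb]$ is independent of $k$, and $[a](x)\in\Laz[[x]]$ for all $a\in\Zz$.
\item We have $\Laz=\Zz[\ell_1,\ell_2,\ldots]$, with $\ell_j$ homogeneous of weight $j$. The $b_j$-coefficient of $\ell_j$ is $p$ if $j+1$ is a power of a prime $p$, and is $1$ otherwise.
\end{enumerate}
\end{theorem}

The next lemma is a special case of \cite[Corollary~9.10]{Mer}; we include a proof.

\begin{lemma}
\label{lemm:sections}
Let $z$ be the first Chern class of a line bundle over a smooth projective $k$-scheme $V$. Then $\lc h(\exp z)\rc_V\in\Laz$ for every $h\in\Laz[[x]]$.
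\end{lemma}
\begin{proof}
We may take $h=x^m$ and, by \rref{th:Lazard}, assume $k$ algebraically closed. Let $\eta$ be an ample class. The element $\varphi(a)=\lc\exp(z+a\eta)^m\rc_V$ is a polynomial function of $a\in\Zz$. For large $a$ the class $z+a\eta$ is very ample, so that $\varphi(a)$ is the class of a smooth complete intersection in $V$, by Bertini's theorem and \eqref{eq:divisor}. Since $\sum_i(-1)^i\binom{e}{i}\varphi(a+i)=0$ when $e$ exceeds the degree of $\varphi$, it follows that $\varphi(a)\in\Laz$ for all $a$, including $a=0$.
\end{proof}

\section{The degeneration}
\numberwithin{theorem}{section}

\begin{para}
\label{p:actions}
We recall the basic properties of a $\mud$-action on a projective $k$-scheme $V$; see \cite[I, 4.7.3.1 and V, \S\S4--5]{SGA3}. The scheme $V$ is covered by invariant affine open subschemes $\Spec A$, on which the action is a $\Zz/2$-grading $A=A_0\oplus A_1$. We call the elements of $A_0$ even and those of $A_1$ odd. The schemes $\Spec A_0$ glue to a projective $k$-scheme $V/\mud$, and the inclusions $A_0\subset A$ define a finite morphism $V\to V/\mud$. The fixed locus is cut out by the ideals $A_1A$. It is smooth when $V$ is \cite[Proposition~A.8.10]{CGP}.
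\end{para}

From now on $X$ is a smooth projective $k$-scheme with a $\mud$-action. We keep the notation $F,N,P$ of the introduction, and write $\xi=c_1(\Oc_P(1))\in\CH(P)$.

\begin{proposition}
\label{prop:W}
There are a smooth projective $k$-scheme $W$, containing $X$, $P$ and a scheme $Z$ as smooth effective Cartier divisors, and a morphism $\tau\colon W\to\Pp^1$, such that
\[
\tau^{-1}(1)=X,\qquad \tau^{-1}(0)=P+2Z,\qquad \Oc_W(Z)|_P\simeq\Oc_P(1).
\]
If $X$ has pure dimension $n$, so do $P$ and $Z$.
\end{proposition}
\begin{proof}
Let $\mud$ act on $\Pp^1$ so that the coordinate $t$ is odd, and diagonally on $X\times\Pp^1$. The fixed locus is $F\times\{0,\infty\}$. Its blowup $B$ is smooth and projective, and the action lifts to $B$ because the ideal of the centre is homogeneous. By \cite[\S5.1]{Fulton}, the fibre of $B\to\Pp^1$ over $0$ is the sum of two smooth divisors: the exceptional divisor $D=\Pp(N\oplus1)$ over $F\times 0$, and the blowup $Y$ of $F$ in $X$. In particular $\Oc_B(Y)|_D\simeq\Oc_B(-D)|_D\simeq\Oc(1)$. Let $q\colon B\to W=B/\mud$ be the quotient, and $\tau$ the morphism defined by the even function $t^2$.

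Over an invariant affine open subscheme $\Spec A$ of $X\times\Pp^1$, the blowup is covered by the spectra of the $\Zz/2$-graded rings
\[
R=A[A_1/s]\subset A[s^{-1}],\qquad\text{for $s\in A_1$}.
\]
Such a ring is generated by even elements (those of $A_0$ and of $A_1/s$) together with the odd nonzerodivisor $s$. Therefore
\begin{equation}
\label{eq:chart}
R=R_0\oplus sR_0
\end{equation}
is free of rank two over $R_0$. So $q$ is faithfully flat, and $W$ is smooth because $B$ is \cite[(17.7.7)]{EGA}.

Consider a chart lying over $\Pp^1-\{\infty\}$. There $s$ is an equation of $D$, and $R/sR=R_0/s^2R_0$ by \eqref{eq:chart}. Thus $q$ maps $D$ isomorphically onto a divisor of $W$ with equation $s^2$, which we identify with $P$. Since $t$ is odd, we have $t=su$ with $u\in R_0$, and $u$ is an equation of $Y$. By \eqref{eq:chart} again, the scheme-theoretic image $Z$ of $Y$ is the divisor of $W$ with equation $u$. So $Y=q^{-1}(Z)$ is finite and faithfully flat over $Z$. It follows that $Z$ is smooth, that $\Oc_W(Z)|_P\simeq\Oc_P(1)$, and that the dimensions are as stated. The equality $t^2=s^2u^2$ says that $\tau^{-1}(0)=P+2Z$.

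Finally, let $\Spec C$ be an invariant affine open subscheme of $X$. Away from $0$ and $\infty$ nothing has been blown up, and the corresponding chart of $W$ is the spectrum of the even part of $C[t,t^{-1}]$. This is $\bigoplus_{i\in\Zz}(C_0\oplus C_1t)t^{2i}$, and $t\mapsto1$ identifies its quotient by $t^2-1$ with $C$. Hence $q$ maps $X\times1$ isomorphically onto $\tau^{-1}(1)$.
\end{proof}

\begin{para}
\label{p:restrictions}
The divisors $X$ and $P+2Z$ are linearly equivalent in $W$, so that
\begin{equation}
\label{eq:main}
\deg(\gamma|_X)=\deg(\gamma|_P)+2\deg(\gamma|_Z)\qquad\text{for all $\gamma\in\CH(W)[\bb]$}.
\end{equation}
We set
\[
L=\Oc_W(Z),\qquad z=c_1(L),\qquad T=T_W-L^{\otimes-2}\in K_0(W).
\]
The bundle $L$ is trivial on $X$, which does not meet $Z$; thus $z|_X=0$, while $z|_P=\xi$. The bundle $\Oc_W(X)\simeq\Oc_W(P)\otimes L^{\otimes2}$ comes from $\Pp^1$, hence is trivial on $X$ and on $P$. So the normal bundles of $X$ and $P$ are both restrictions of $L^{\otimes-2}$, and
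\begin{equation}
\label{eq:T}
T|_X=T_X,\qquad T|_P=T_P,\qquad T|_Z=T_Z+L-L^{\otimes-2}.
\end{equation}
\end{para}

\section{Fixed locus formulas}
\numberwithin{theorem}{subsection}

\subsection{Relations in \texorpdfstring{$\Ld$}{L2}}

The next theorem contains Theorem~\ref{intro:parity}, along with the further relations of \cite[(5.1.3)]{inv}.

\begin{theorem}
\label{th:parity}
In $\Ld$ we have $\lc P\rc=\lc X\rc$, and $\lc\exp(\xi)^m\rc_P=0$ for $m\geq1$. In particular $\lc\Pp(N)\rc=0$.
\end{theorem}
\begin{proof}
Take $\gamma=\exp(z)^m\,\Pi(-T)$ in \eqref{eq:main} for $m\geq0$, use \eqref{eq:T}, and reduce modulo $2\Zz[\bb]$. The last assertion is the case $m=1$, by \eqref{eq:divisor} applied to the divisor $\Pp(N)\subset P$, whose line bundle is $\Oc_P(1)$.
\end{proof}

\subsection{Relations in \texorpdfstring{$\Laz/2$}{L/2}}

\begin{theorem}
\label{th:mod2}
Let $\zeta=\exp(-\xi)$. Then
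\[
\Big\lc\frac{2\zeta}{[2](\zeta)}\Big\rc_P\in\lc X\rc+2\Laz,\qquad\text{and}\qquad\Big\lc\frac{2\zeta^{m+1}}{[2](\zeta)}\Big\rc_P\in2\Laz\quad\text{for $m\geq1$}.
\]
\end{theorem}
\begin{proof}
For $m\geq0$ we have $2\zeta^{m+1}/[2](\zeta)=g(\xi)$, where
\[
g(x)=\frac{2\exp(-x)^{m+1}}{\exp(-2x)}=\exp(-x)^m\frac{\pi(-x)}{\pi(-2x)}\in\Zz[\bb][[x]].
\]
Note that $g(0)$ is $1$ if $m=0$, and $0$ otherwise. With $\gamma=g(z)\Pi(-T)$, the formulas \eqref{eq:main} and \eqref{eq:T} give
\[
g(0)\lc X\rc=\lc g(\xi)\rc_P+2\Big\lc g(z)\frac{\pi(-2z)}{\pi(z)}\Big\rc_Z=\lc g(\xi)\rc_P-2\Big\lc\frac{\exp(-z)^{m+1}}{\exp(z)}\Big\rc_Z.
\]
The last bracket lies in $\Laz$, by \rref{lemm:sections} applied to $h(x)=([-1](x))^{m+1}/x$.
\end{proof}

\subsection{A congruence modulo four}

In the rest of the paper $X$ has pure dimension $n$, and $d=\dim F$.

\begin{para}
Let $f\in\Zz[[x,y_1,\ldots,y_n]]$. Given a smooth projective $k$-scheme $V$ and classes $v\in\CH^1(V)$ and $G\in K_0(V)$, we abbreviate $f(v,c_1(G),\ldots,c_n(G))\in\CH(V)$ to $f(v,G)$.
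\end{para}

\begin{proposition}
\label{prop:mod4}
With degrees taken on $X$, $P$ and $Z$ respectively,
\[
\deg f(0,T_X)\equiv\deg f(\xi,T_F+N(1))+2\deg f(z,T_Z)\pmod4.
\]
\end{proposition}
\begin{proof}
Let $E=T-L+1\in K_0(W)$. By \eqref{eq:T} and \rref{p:conventions},
\[
E|_X=T_X,\qquad E|_P=T_F+N(1),\qquad E|_Z=T_Z+1-L^{\otimes-2}.
\]
The total Chern class $c(E|_Z)=c(T_Z)(1-2z)^{-1}$ is congruent to $c(T_Z)$ modulo two. It remains to take $\gamma=f(z,E)$ in \eqref{eq:main}.
\end{proof}

\begin{remark}
Let $f_0$ be a homogeneous polynomial of degree $j\leq n$ in the $y_i$, where $y_i$ has degree $i$. Taking $f=x^{n-j}f_0$, reducing modulo two and pushing forward from $P$ to $F$ by \rref{p:conventions}, one recovers the algebraic Kosniowski--Stong formula \cite[(5.2.2)]{inv}.
\end{remark}

\section{Euler number}
\numberwithin{theorem}{section}

\begin{para}
The Euler number of a smooth projective $k$-scheme $V$ is $\chi(V)=\deg c(T_V)$. For $m\geq0$, we consider the integer
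\[
e_m=\deg\Big(\Big(\frac{z}{1+z}\Big)^mc(T_Z)\Big).
\]
\end{para}

\begin{lemma}
\label{lemm:Euler}
If $n-m$ is odd, then $e_m$ is even.
\end{lemma}
\begin{proof}
The substitution $b_i\mapsto(-1)^i$ turns $\pi(x)$ into $(1+x)^{-1}$. It therefore sends $\lc V\rc$ to $\chi(V)$, and $\lc\exp(z)^m\rc_Z$ to $e_m$. By \rref{lemm:sections}, the element $\lc\exp(z)^m\rc_Z$ belongs to $\Laz$, and it has weight $n-m$. As $\Laz$ does not depend on $k$, it is an integral combination of classes of smooth projective complex varieties of odd dimension. Such a variety has even Euler number by Poincar\'e duality, the intersection form on its middle cohomology being alternating.
\end{proof}

\begin{theorem}
\label{th:Euler}
\leavevmode
\begin{enumerate}[(i)]
\item The integers $\chi(X)$ and $\chi(F)$ are congruent modulo two, and modulo four if $n$ is odd.
\item If $2d<n$, then $\chi(F)$ is even.
\item If $2d+1<n$, then $\chi(F)$ is a multiple of four.
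\end{enumerate}
\end{theorem}
\begin{proof}
Let $0\leq m\leq\max(0,n-2d)$. Over a connected component of $F$ of codimension $r$ in $X$, we have
\[
\Big(\frac{\xi}{1+\xi}\Big)^mc(N(1))=\sum_{i=0}^{\min(r,d)}c_i(N)\,\xi^m(1+\xi)^{r-i-m}.
\]
No exponent is negative, since $r-i\geq0$ and $r-i\geq(n-d)-d$. The right hand side is thus a monic polynomial of degree $r$ in $\xi$, and its pushforward to that component is $1$ by \rref{p:conventions}. By the projection formula, the series $f=x^m(1+x)^{-m}(1+y_1+\cdots+y_n)$ satisfies $\deg f(\xi,T_F+N(1))=\chi(F)$. So \rref{prop:mod4} reads, modulo four,
\[
\chi(F)+2e_m\equiv
\begin{cases}
\chi(X)&\text{if $m=0$,}\\
0&\text{if $1\leq m\leq n-2d$.}
\end{cases}
\]
In view of \rref{lemm:Euler}, we obtain (i) with $m=0$, (ii) with $m=1$, and (iii) with the value $m\in\{1,2\}$ making $n-m$ odd.
\end{proof}

\begin{corollary}
\label{cor:Euler}
If $2d<n$, then $\chi(X)$ is even. If $n$ is odd and $2d+1<n$, then $\chi(X)$ is a multiple of four.
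\end{corollary}
\begin{proof}
Part (i) of \rref{th:Euler} transfers parts (ii) and (iii) from $F$ to $X$.
\end{proof}

\section{Additive Chern number}
\label{sect:additive}

\begin{para}
\label{p:additive}
For $j\geq1$, let $c_{(j)}(G)$ be the $b_j$-coefficient of $\Pi(G)$. It is the $j$-th power sum of the Chern roots, hence is additive in $G$, and is an integral polynomial in the Chern classes of $G$. When $n\geq1$, the additive Chern number $c_{(n)}(X)=-\deg c_{(n)}(T_X)$ is the $b_n$-coefficient of $\lc X\rc$. Observe that $\ell_j$ is the only monomial in the generators of \rref{th:Lazard} whose $b_j$-coefficient is nonzero.
\end{para}

\begin{lemma}
\label{lemm:additive}
Write $n=m+j$, and suppose that $m\geq0$ is even and that $j+1\geq2$ is a power of two. Then $\deg(z^mc_{(j)}(T_Z))$ is even.
\end{lemma}
\begin{proof}
By \rref{th:Lazard} and \rref{p:additive}, every element of $\Laz$ has even $b_j$-coefficient. By \rref{lemm:sections} this applies to $\lc\exp(z)^m\rc_Z=\deg(z^m\Pi(L^{\oplus m}-T_Z))$, whose $b_j$-coefficient is $m\deg(z^n|_Z)-\deg(z^mc_{(j)}(T_Z))$.
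\end{proof}

\begin{theorem}
\label{th:additive}
Suppose that $n\geq1$ and $2d+1<n$. Then $c_{(n)}(X)$ is a multiple of two, and of four if $n+1$ is a power of two.
\end{theorem}
\begin{proof}
When $n=1$ we have $c_{(1)}(X)=-\chi(X)$, and \rref{cor:Euler} applies. Let $n\geq2$ and $a=\lceil n/2\rceil$. Both $a$ and $n-a$ are positive and larger than $d$. Choose the polynomial $f$ so that
\[
f(v,G)=\sum_{i=0}^a\binom{a}{i}(-v)^ic_{(n-i)}(G).
\]
This expression is additive in $G$. For a vector bundle with Chern roots $x_1,x_2,\ldots$, it equals $\sum_lx_l^{n-a}(x_l-v)^a$.

The class $f(\xi,T_F)$ vanishes, because it involves only the classes $c_{(j)}(T_F)$ with $j\geq n-a>d$. If now the $x_l$ are the Chern roots of $N$, then $f(\xi,N(1))=\sum_l(x_l+\xi)^{n-a}x_l^a$ involves only the classes $c_{(j)}(N)$ with $j\geq a>d$, and vanishes as well. So \rref{prop:mod4} reduces to
\[
-c_{(n)}(X)\equiv2\deg f(z,T_Z)\pmod4,
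\]
which proves the first assertion. If $n+1$ is a power of two, then so is $a=(n+1)/2\geq2$. The binomial coefficients $\binom{a}{i}$ with $0<i<a$ are then even, hence
\[
\deg f(z,T_Z)\equiv\deg c_{(n)}(T_Z)+\deg(z^ac_{(a-1)}(T_Z))\pmod2.
\]
Both terms are even by \rref{lemm:additive}.
\end{proof}

An element of $\Laz/2$ is said to be decomposable when it lies in the square of the ideal generated by the homogeneous elements of positive weight.

\begin{corollary}
\label{cor:indec}
If $2d+1<n$, then the image of $\lc X\rc$ in $\Laz/2$ is decomposable.
\end{corollary}
\begin{proof}
If $n=0$, then $\lc X\rc=\chi(X)$ is even by \rref{cor:Euler}. Otherwise, by \rref{th:Lazard}, the class $\lc X\rc$ is the sum of $\lambda\ell_n$, for some $\lambda\in\Zz$, and of a combination of products of at least two generators. By \rref{p:additive} we have $c_{(n)}(X)=\lambda\omega$, where $\omega$ is the $b_n$-coefficient of $\ell_n$. The integer $\omega$ equals $2$ if $n+1$ is a power of two, and is odd otherwise. In either case \rref{th:additive} shows that $\lambda$ is even.
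\end{proof}

\end{document}
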